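\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Baff}{\mathcal{B}_{\mathit{aff}}}
\newcommand{\Binf}{\mathcal{B}_\infty}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Families of polynomials]{Minimal degree and critical values at infinity in families of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(f_s)$ be a continuous family of complex polynomials in two variables whose generic fibers are connected and have constant Euler characteristic. No non-degeneracy is assumed, and the degree may jump. We prove that the critical values at infinity are the roots of a monic polynomial of constant degree with continuous coefficients. We also prove that, unless the $f_s$ are coordinates, a continuous family of automorphisms of $\Cc^2$ brings all the $f_s$ to the same degree, which is the least possible for each of them. In three or more variables the statement on the degree is false, but the values carrying vanishing cycles at infinity still move continuously when the critical points are isolated and the top Betti number of the generic fiber is constant.
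\end{abstract}

\maketitle

\section{Introduction}

Let $(f_s)_{s\in[0,1]}$ be a \emph{family} of non-constant complex polynomials: the degrees are bounded and the coefficients are continuous in $s$. For the moment there are two variables. Each $f_s$ is a locally trivial fibration outside a smallest finite set $\B(s)$. This set is the union of the set $\Baff(s)$ of critical values and of the set $\Binf(s)$ of \emph{critical values at infinity}, near which triviality fails outside every compact set. We write $b(s)$ for the first Betti number of the generic fiber, and we call $f_s$ \emph{primitive} if this fiber is connected. A polynomial with isolated singularities is primitive, and then $b=\mu+\lambda$ is the sum of its affine Milnor number and its Milnor number at infinity.

A multi-valued function $s\mapsto A(s)$ is \emph{continuous} if each point of $A(\sigma)$ is a limit of points of $A(s)$ as $s\to\sigma$. It is \emph{closed} if its graph is closed. Bodin \cite{Bo2} studied families of Newton non-degenerate polynomials with isolated singularities and constant $\mu+\lambda$. His Theorem~1 says that $\Binf(s)$ is continuous and closed. His Theorem~3 says that the degree is locally constant up to an automorphism of $\Cc^2$. He asked whether these statements hold for degenerate polynomials, and in more variables. We answer both questions.

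In two variables we obtain more than continuity: the critical values at infinity obey a conservation law of their own. Take the minimal resolution of the indeterminacy of $f:\Pp^2\dashrightarrow\Pp^1$. On each dicritical curve $E_j$, the function $f$ induces a polynomial $h_j$ in one variable. The curve $E_j$ may carry a bamboo, on which $f$ has a finite value $\beta_j$ (see \S\ref{ss:models}). We set
\[
\Pi_f(t)=\prod_j\ \prod_{h_j'(u)=0}\big(t-h_j(u)\big)\cdot\prod_{E_j\text{ has a bamboo}}(t-\beta_j),
\]
where the roots $u$ are counted with multiplicity. The set of roots of $\Pi_f$ is $\Binf(f)$.

\begin{theorem}\label{th:cont}
Let $(f_s)_{s\in[0,1]}$ be a family of primitive polynomials in two variables with $b(s)$ constant. Then the monic polynomial $\Pi_{f_s}$ has constant degree $\kappa$, and its coefficients are continuous in $s$. The multi-valued functions $\Binf(s)$ and $\B(s)$ are continuous and closed.
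\end{theorem}

\begin{corollary}\label{cor:kappa}
If moreover the $f_s$ have isolated singularities, then $\#\Binf(s)\le\kappa\le\lambda(s')$ for all $s,s'\in[0,1]$.
\end{corollary}

\begin{remark*}
Siersma asked whether $\lambda$ can drop to zero while $\mu+\lambda$ stays constant. The answer was known to be negative for non-degenerate polynomials \cite{Bo2} and for families of constant degree \cite[Corollary 6.4]{ST2}; see also \cite{Bo1,BT}. Corollary~\ref{cor:kappa} needs neither hypothesis and bounds how far $\lambda$ can drop. The family $x^2y^2+sxy+x$ of \cite{Bo2} attains the bound: $\lambda(0)=2$, $\lambda(s)=1$ for $s\ne0$, and $\Pi_{f_s}(t)=t+s^2/4$.
\end{remark*}

We turn to the degree. The \emph{minimal degree} $\delta(f)$ is the least degree of $f\circ\Phi$, where $\Phi$ runs over the polynomial automorphisms. A primitive polynomial with $b=0$ is a coordinate \cite{AM,Su}, so that $\delta=1$. In all other cases we have:

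\begin{theorem}\label{th:deg}
Let $(f_s)_{s\in[0,1]}$ be a family of primitive polynomials in two variables with $b(s)$ constant and positive. Then $\delta(f_s)$ is constant, and there is a family $(\Phi_s)_{s\in[0,1]}$ of polynomial automorphisms of $\Cc^2$, of bounded degree and with continuous coefficients, such that
\[\deg (f_s\circ\Phi_s)=\delta(f_s)\quad\text{for all } s\in[0,1].\]
\end{theorem}

\begin{remark*}
The examples of \S\ref{ss:exdeg} show that this statement is sharp. The automorphism has to depend on $s$, even locally. Primitivity and the condition $b>0$ are both necessary. The theorem fails in every number $n\ge3$ of variables.
\end{remark*}

Finally let $f$ be a polynomial in $n\ge2$ variables with isolated critical points, and let $b$ be the $(n-1)$-th Betti number of its generic fiber. Then $b=\sum_c(\mu_c+\lambda_c)$, where $\mu_c$ is the sum of the Milnor numbers on $f^{-1}(c)$ and $\lambda_c\ge0$ is the number of $(n-1)$-cycles vanishing at infinity (see \S\ref{ss:van}). We set $\Lambda(f)=\{c\mid\lambda_c>0\}$. If $f$ has isolated singularities at infinity in the sense of \cite{BT}, then $\Lambda(f)=\Binf(f)$ and the generic fiber has Euler characteristic $1+(-1)^{n-1}b$; see \cite{ST1,BT}.

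\begin{theorem}\label{th:n}
Let $(f_s)_{s\in[0,1]}$ be a family of polynomials in $n\ge 2$ variables with isolated critical points and with $b(s)$ constant. Then $s\mapsto\Lambda(f_s)$ is continuous and closed.
\end{theorem}

Nothing is assumed here about the degree or the behavior at infinity. The closest earlier results, \cite[Theorem 5.2, Corollaries 6.1 and 6.4]{ST2}, require constant degree and isolated singularities at infinity. We do not know an analogue of $\Pi_f$ for $n\ge3$.

Theorems~\ref{th:cont} and~\ref{th:deg} rest on the observation that linking numbers in the sphere at infinity are computed by compact chains, so that a small perturbation does not change them. The passage from the topology at infinity to resolution graphs follows ideas of Neumann \cite{Ne1,Ne2} and Fourrier \cite{Fo}. For Theorem~\ref{th:n} we apply the maximum principle to a determinant of periods. The relation between such determinants and vanishing cycles at infinity, for a single polynomial, is due to Dimca and Saito \cite{DS}, after work of Sabbah.

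\section{Tools}

We denote by $\PP_d$ the space of polynomials of degree at most $d$, and by $B_R$ the closed ball of radius $R$. The fibers of polynomials $f$ and $g$ are written $F_t$ and $G_t$. Dimensions refer to homology with complex coefficients.

\subsection{Vanishing cycles}\label{ss:van}

Let $f$ be a non-constant polynomial in $n\ge2$ variables. For $c\in\Cc$, let $D$ be a small open disc centered at $c$, let $X=f^{-1}(D)$ and let $t\in D\setminus\{c\}$. We set $\nu_c=\dim H_n(X,F_t)$. If the critical points are isolated we set $\lambda_c=\nu_c-\mu_c$.

The group $\tilde H_{q-1}(F_t)=H_q(\Cc^n,F_t)$ is the direct sum, over all $c$, of the groups $H_q(X,F_t)$; see \cite{Br,NN}. Hence $b=\sum\nu_c$, and for every open disc $U$ and every $t\in U\setminus\B(f)$,
\begin{equation}\label{eq:ker}
\sum_{c\in U}\nu_c=\dim\ker\big(H_{n-1}(F_t)\to H_{n-1}(f^{-1}(U))\big).
\end{equation}
Duality gives $H_q(X,X\setminus F_c)\cong H^{2n-q}_{\mathrm{cpt}}(F_c)$. The fibration over $D\setminus\{c\}$ gives $H_q(X\setminus F_c,F_t)\cong H_{q-1}(F_t)$. So the exact sequence of the triple $(X,X\setminus F_c,F_t)$ reads
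\begin{equation}\label{eq:triple}
H^{n-1}_{\mathrm{cpt}}(F_c)\to H_{n-1}(F_t)\to H_n(X,F_t)\to H^{n}_{\mathrm{cpt}}(F_c)\to H_{n-2}(F_t).
\end{equation}

If $n=2$ and $f$ is primitive, then $\nu_c=\chi(F_c)-\chi(F_t)$ and
\begin{equation}\label{eq:B}
\B(f)=\{c\mid\nu_c>0\}.
\end{equation}
For reduced fibers this is the criterion of Suzuki and H\`a--L\^e \cite{Su,HL}. A non-reduced fiber of a primitive polynomial is reducible, so it has $\nu_c>0$ by \eqref{eq:triple}.

\subsection{Nearby polynomials}

The first lemma is essentially \cite[Proposition 2.1]{ST2}. It implies that $b$ is lower semi-continuous.

\begin{lemma}\label{lem:move}
Let $K$ be a compact set of regular values of $f\in\PP_d$ whose fibers are transverse to $\partial B_R$. For $g\in\PP_d$ near $f$ there is a diffeomorphism $\theta$ of $B_R$, tending to the identity in the $C^1$ topology as $g\to f$, such that:
\begin{enumerate}
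\item $\theta(F_t\cap B_R)=G_t\cap B_R$ for $t\in K$, and $\theta(f^{-1}(D)\cap B_R)=g^{-1}(D)\cap B_R$ for every disc $D$ with $\partial D\subset K$;
\item for $t\in K\setminus\B(g)$, the induced map $H_{n-1}(F_t\cap B_R;\Zz)\to H_{n-1}(G_t;\Zz)$ is injective and has torsion-free cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_u=f+u(g-f)$ for $u\in[0,1]$. Over a neighborhood of $K$, the restrictions of $f_u$ to $B_R$ and to $\partial B_R$ are submersions. So $\partial/\partial u$ lifts to a vector field on $B_R\times[0,1]$ which is close to $\partial/\partial u$, is tangent to $\partial B_R\times[0,1]$, and annihilates $f_u$ over a neighborhood of $K$. Its flow gives $\theta$ and (1). By the Morse theory of Andreotti and Frankel, $G_t$ is obtained from $G_t\cap B_R$ by attaching cells of dimension at most $n-1$. This gives (2).
\end{proof}

\begin{lemma}\label{lem:cons}
Choose disjoint open discs $D_c$ centered at the points $c\in\B(f)$. If $g\in\PP_d$ is near $f$ and $b(g)=b(f)$, then $\sum_{c'\in D_c}\nu_{c'}(g)=\nu_c(f)$ for each $c$, and $\nu_{c'}(g)=0$ outside these discs.
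\end{lemma}

\begin{proof}
Fix $t\in D_c\setminus\{c\}$. By \eqref{eq:ker}, there are $\nu_c(f)$ independent cycles of $F_t$ which bound compact chains in $f^{-1}(D_c)$. Take a large ball containing these chains. Apply Lemma~\ref{lem:move} to $K=\{t\}$ and $g-\varepsilon$, where $\varepsilon$ is small and $t+\varepsilon\notin\B(g)$. We get $\nu_c(f)$ independent cycles of $G_{t+\varepsilon}$ which bound in $g^{-1}(D_c)$. By \eqref{eq:ker} again, $\sum_{c'\in D_c}\nu_{c'}(g)\ge\nu_c(f)$. Summing over $c$ and using $b(g)=b(f)$ gives both assertions.
\end{proof}

\subsection{The divisor at infinity}\label{ss:models}

Let $n=2$. A \emph{model} of $f$ is a smooth projective surface $S\supset\Cc^2$ on which $f$ extends to a morphism $\bar f:S\to\Pp^1$, and whose \emph{boundary} $S\setminus\Cc^2$ is a tree of smooth rational curves with normal crossings, of the following shape.
\begin{itemize}
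\item The fiber $A=\bar f^{-1}(\infty)$ is connected, and the other boundary curves form disjoint chains.
\item The $j$-th chain begins with a \emph{dicritical} curve $E_j$. It meets $A$, and $\bar f$ restricts to a non-constant polynomial $h_j$ on $E_j\setminus A\cong\Cc$.
\item The rest of the chain, if it is not empty, is the \emph{bamboo} of $E_j$. Its curves have self-intersection at most $-2$, and $\bar f$ has a constant value $\beta_j\in\Cc$ on it.
\end{itemize}
By L\^e and Weber \cite{LW}, in any system of coordinates the minimal resolution of $f:\Pp^2\dashrightarrow\Pp^1$ is a model. The set $\Binf(f)$ consists of the $\beta_j$ and the critical values of the $h_j$; see \cite{LW,Fo,Du2}. For $t\notin\B(f)$, each end of $F_t$ is a branch transverse to some $E_j$, at a point lying on no other boundary curve.

\subsection{The sphere at infinity}\label{ss:sphere}

Let $Z_b\subset\PP_d$ be the set of primitive polynomials in two variables with a given value of $b$, and fix $f\in Z_b$. Choose small disjoint closed discs $D_1,D_2,\ldots$ centered at the points of $\B(f)$, and a closed disc $D_0$ containing them in its interior. Put $\Gamma_i=\partial D_i$ and $\Gamma=\bigcup_{i\ge0}\Gamma_i$. For $R$ large, the fibers over $\Gamma$ are transverse to all spheres of radius at least $R$. We set
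\[
W=f^{-1}(D_0)\cap B_R,\qquad M=f^{-1}(\Gamma_0)\cap B_R,\qquad N=f^{-1}(D_0)\cap\partial B_R .
\]
In any model, the complement of a large ball is a regular neighborhood of the boundary \cite{Du1}. This gives the usual description:
\begin{itemize}
\item $W$ is a deformation retract of $\Cc^2$, so $\partial W=M\cup N$ is an integral homology sphere.
\item $M$ is the manifold plumbed along the weighted dual tree of $A$, with one open solid torus removed for each dicritical curve.
\item $N$ has one component $N_j$ for each $E_j$, plumbed along the disc $h_j^{-1}(D_0)$ and the bamboo. It is a solid torus, Seifert fibered over this disc. It has one exceptional fiber, over the foot of the bamboo, if there is a bamboo, and none otherwise.
\end{itemize}
The components of $f^{-1}(\Gamma_i)\cap\partial B_R$ are the \emph{tori over $\Gamma_i$}. They lie above the circles that make up the sets $h_j^{-1}(\Gamma_i)$. On such a torus $T$, let $\phi\in H_1(T;\Zz)$ be the class of a meridian of $E_j$. It is a regular Seifert fiber, and it is also the class of a component of $F_t\cap T$. We call the kernel of $H_1(T;\Zz)\to H_1(N;\Zz)$ the \emph{slope} of $T$.

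\begin{lemma}\label{lem:slope}
Let $g\in Z_b$ be near $f$. Then $\B(g)$ lies in the interior of $\bigcup_{i\ge1}D_i$. For $R'$ large there is an orientation-preserving diffeomorphism
\[\Theta:f^{-1}(\Gamma)\cap B_R\to g^{-1}(\Gamma)\cap B_{R'}\]
such that $g\circ\Theta=f$, and which preserves the class $\phi$ and the slope of every torus.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:cons} and \eqref{eq:B}. Let $W',M',N'$ be the sets defined as above for $g$ and a radius $R'>R$ large enough for $g$. Let $\theta$ be given by Lemma~\ref{lem:move} with $K=\Gamma$.

For $t\in\Gamma$, the surface $G_t\setminus\mathring B_R$ has Euler characteristic $\chi(G_t)-\chi(F_t)=0$. Each of its components has non-empty boundary, because $G_t$ is connected. Each is non-compact, by the maximum principle. Such a surface has $\chi\le0$, with equality only for a punctured disc. So all the components are punctured discs. The part of $g^{-1}(\Gamma)$ between the spheres of radii $R$ and $R'$ is therefore a bundle of annuli over $\Gamma$, that is, a collar. Stretching $\theta$ along this collar gives $\Theta$, and $\Theta$ preserves $\phi$.

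By Alexander duality in $\partial W$, a cycle $\alpha$ of a torus $T$ belongs to the slope if and only if $\operatorname{lk}(\alpha,\gamma)=0$ for every cycle $\gamma$ in the interior of $M$. The same holds for $g$. Write $\alpha=\partial P$ and $\gamma=\partial Q$, where $P,Q$ are $2$-chains of $W$ and $Q$ avoids $\partial B_R$. Then $\operatorname{lk}(\alpha,\gamma)=P\cdot Q$. In $W'$, the cycle $\Theta\alpha$ bounds the sum of $\theta P$ and a cylinder in the collar, and this cylinder does not meet $\theta Q$. So in $\partial W'$ we have
\[\operatorname{lk}(\Theta\alpha,\theta\gamma)=\theta P\cdot\theta Q=\operatorname{lk}(\alpha,\gamma).\]
The cycles $\theta\gamma$ generate $H_1(M';\Zz)$, so $\Theta$ preserves the slopes.
\end{proof}

We fix $t_0\in\Gamma_0$ and use $\Theta$ to give the same labels to the ends of $F=F_{t_0}$ and of $G=G_{t_0}$.

\section{Constancy of the minimal degree}

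We keep the notation of \S\ref{ss:sphere} and assume $b>0$. We first show that a polynomial $g$ near $f$ has coordinates in which it looks like $f$ at infinity. We then show that these coordinates can be chosen continuously.

\subsection{The graph at infinity does not change}

The \emph{graph} of a model is the dual tree of its boundary, weighted by self-intersections. The subtree of $A$ is marked, and each end of $F$ is recorded by a labeled arrow on its dicritical curve.

A plumbing tree has a genus and an Euler number at each vertex. We call it \emph{normal} if it has a vertex of positive genus, if every vertex of genus $0$ and valence at most $2$ has Euler number at most $-2$, and if no vertex is adjacent to two leaves of genus $0$ and Euler number $-2$. Such a tree is in Neumann's normal form. By \cite[Theorem 4.2]{Ne1}, \emph{two normal trees are isomorphic if there is an orientation-preserving diffeomorphism between their plumbed manifolds.}

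\begin{proposition}\label{prop:graph}
Let $g$ be as in Lemma~\ref{lem:slope}. For every model of $f$ there is a model of $g$ with the same graph, and conversely.
\end{proposition}

\begin{proof}
We use only the properties of $\Theta$, so the argument is symmetric in $f$ and $g$. In a model, contract as long as possible the $(-1)$-curves of $A$ which meet at most two other boundary curves. We call the resulting model \emph{reduced}. It is enough to treat a reduced model of $f$, since the blow-ups that undo these contractions can be copied on any model of $g$ with the same graph. We take a reduced model of $g$, and denote its data by primes.

Let $T_j=\partial N_j$. A basis of $H_1(T_j;\Zz)$ is formed by $\phi_j$ and a meridian $\sigma_j$ of the component of $A$ met by $E_j$, taken near the crossing point. We number the dicritical curves of $g$ so that $\Theta(T_j)=T_j'$. Since $\Theta$ respects the fibrations over $\Gamma_0$, we have $\deg h_j=\deg (\bar g|_{E_j'})$ and
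\[\Theta\phi_j=\phi_j',\qquad\Theta\sigma_j=\sigma_j'+k_j\phi_j'\quad\text{with } k_j\in\Zz.\]

\emph{Step 1: the fibers at infinity.} To the tree of $A$ add, in place of each $E_j$ ($j\ge1$), a vertex of genus $j+1$ and Euler number $0$. Do the same for $A'$, with Euler numbers $k_j$. Adding a vertex of Euler number $k$ means gluing to $T_j$ the product of a circle and a surface with one boundary component, the circle going to $\phi_j$ and the boundary to $\sigma_j+k\phi_j$. Hence $\Theta:M\to M'$ extends to an orientation-preserving diffeomorphism of the two closed plumbed manifolds.

The boundary curves of a model form a basis of its Picard group, so their intersection matrix is unimodular. Two leaves of weight $-2$ at one vertex would give two equal columns modulo $2$, so they do not occur. If $A$ is reducible, all its components have negative self-intersection. As the model is reduced, the enlarged tree is thus normal, unless $A$ is irreducible and meets at most two dicritical curves.

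If both enlarged trees are normal, they are isomorphic. The new vertices are recognized by their genera. So all $k_j$ vanish, and $A$ and $A'$ have the same weighted tree, with the dicritical curves attached at the same places.

Suppose now that one of the trees is not normal, say that of $A$. Then $A$ is a smooth rational curve with $A^2=0$, so $\bar f$ is a $\Pp^1$-fibration and the dicritical curves are sections. There are two of them, because $b>0$. So $\bar g$ is also a $\Pp^1$-fibration with two sections as dicritical curves. In a reducible fiber of a $\Pp^1$-fibration, a $(-1)$-curve of multiplicity at least $2$ meets no section and at most two other components. A $(-1)$-curve of multiplicity $1$ meets one other component, and it is not the only $(-1)$-curve of the fiber. So a reducible $A'$ would contain a $(-1)$-curve of valence at most $2$. Hence $A'$ is irreducible too.

In this case $M'$ is the product of a torus and an interval, and $\sigma_1'=\sigma_2'$, $\phi_1'=-\phi_2'$ in $H_1(M';\Zz)$. The same holds in $M$, so $k_2=-k_1$. Blowing up $A'\cap E_j'$ and contracting the transform of $A'$ adds $\phi_j'$ to the meridian of the fiber at infinity. After several such operations we have $k_1=k_2=0$.

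\emph{Step 2: the chains.} Let $-e_0,-e_1,\ldots,-e_l$ be the self-intersections of $E_j$ and of the successive curves of its bamboo. By the plumbing relations between meridians, the slope of $T_j$ spans the rational line through
\[\sigma_j-[e_0,\ldots,e_l]\,\phi_j,\qquad\text{where } [e_0,\ldots,e_l]=e_0-1/[e_1,\ldots,e_l].\]
Now $\Theta$ preserves $\sigma_j$, $\phi_j$ and the slope. A rational number has only one such expansion with $e_0\in\Zz$ and $e_1,\ldots,e_l\ge2$. So the chains of $E_j$ and $E_j'$ have the same weights.
\end{proof}

For an end $i$ of $F$ and a polynomial $h$, let $p_i(h)\ge0$ be the order of the pole of $h|_F$ at this end. Given coordinates $(x,y)$, the end is a branch at infinity of the closure of $F$ in $\Pp^2$. Let $m_i$ be its multiplicity, and let $a_i=\max(p_i(x),p_i(y))$ be its intersection number with the line at infinity. The degree of $f$ in these coordinates is $\sum a_i$.

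\begin{corollary}\label{cor:coord}
For every system of coordinates there is another one in which $G$ has the same numbers $a_i$, $m_i$ and the same number of points at infinity as $F$ has in the first, and conversely. In particular $\delta(g)=\delta(f)$.
\end{corollary}

\begin{proof}
Let $S\to\Pp^2$ be the minimal resolution of $f$ in the given coordinates. Let $S'$ be a model of $g$ with the same graph. Contract the curves of $S'$ that correspond to the exceptional curves of $S$, in the same order. We get a smooth compactification of $\Cc^2$ by one smooth rational curve of self-intersection $1$. This is $\Pp^2$ with a line, and it provides the new coordinates. The numbers in the statement are determined by the graph and the sequence of contractions.
\end{proof}

\subsection{Coordinates of minimal degree}

Let $\WW$ be the set of polynomials $P(v)$, where $v$ is a coordinate and $P\in\Cc[t]$. We need two known facts.

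\begin{itemize}
\item[(W1)] Let $h\in\WW$ be non-constant, $m=\deg_xh$ and $l=\deg_yh$. The leading form of $h$ is a power of a linear form. The convex hull of the origin and the support of $h$ is the triangle, possibly flat, with vertices $(0,0)$, $(m,0)$, $(0,l)$. One of $m,l$ divides the other. See \cite{AM}.
\item[(W2)] The set $\WW\cap\PP_d$ is closed for every $d$ (Furter \cite{Fu}).
\end{itemize}
Here is a short proof of (W2). A non-constant limit $h$ has $b(h)=0$ by semi-continuity, so its generic fibers are disjoint unions of affine lines. By \cite{AM,Su} one of these lines is $\{v=0\}$ for a coordinate $v$. On the other lines $v$ has no zero, hence is constant. So $h\in\Cc[v]$.

We call coordinates $(x,y)$ \emph{minimal} for $f$ if $f$ has degree $e=\delta(f)$ in them. To minimal coordinates we attach the vector space
\[V=\langle1,x,\ldots,x^k,y\rangle,\]
where $k$ is defined as follows (compare the reduction procedures of \cite{Ne2,NW}). If $F$ has at least two points at infinity, then $k=1$. Otherwise we first make a linear change so that the leading form of $f$ is $x^e$. Since $b>0$ we have $f\notin\Cc[x]$. Let $r$ be the minimum of $(e-p)/q$ over the monomials $x^py^q$ of $f$ with $q>0$. Then $1<r\le e$, and we set $k=\lfloor r\rfloor$.

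\begin{lemma}\label{lem:V}
For minimal coordinates:
\begin{enumerate}
\item $V=\{h\in\WW\mid p_i(h)\le a_i\text{ for all } i\}$;
\item if $F$ has one point at infinity, then $1/r=\max_i(1-m_i/a_i)$;
\item in the original coordinates, $V\subset\PP_{d^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $V\subset\WW$. Let $h\in\WW$ be non-constant. Degrees are taken in $(x,y)$.

Suppose that $F$ has at least two points at infinity. By (W1), the leading form of $h$ is non-zero at one of them. An end through this point has $p_i(h)=a_i\deg h$. This gives (1).

Suppose that the leading form of $f$ is $x^e$. Give $x,y$ the weights $1,r$, and let $f_r$ be the part of $f$ of highest weight, which is $e$. It contains $x^e$ and another monomial, so $f_r(1,c)=0$ for some $c\ne0$. If $r$ were an integer, $f(x,y+cx^r)$ would have weight at most $e$ and no monomial $x^e$, hence degree less than $e$. Therefore $r\notin\Zz$.

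Every end has $p_i(y)\ge r\,p_i(x)$, since otherwise $x^e$ would dominate the other monomials of $f$ along it. So $a_i=p_i(y)$, and every element of $V$ satisfies the inequalities in (1). By the Newton--Puiseux theorem there is an end $i_0$ on which $x\to\infty$ and $y\sim cx^r$, so that $a_{i_0}=r\,p_{i_0}(x)$. In the chart $(x/y,1/y)$ we see that $p_i(x)=a_i-m_i$ for all $i$. This proves (2).

With the notation of (W1) we have $m\ne rl$, because $r>1$ is not an integer. So the part of $h$ of highest weight is a multiple of $x^m$ or of $y^l$, and
\[p_{i_0}(h)=\max(m,rl)\,p_{i_0}(x).\]
If $p_{i_0}(h)\le a_{i_0}$, then $m\le k$ and $l\le1$, so $h\in V$ by (W1). This proves (1).

In both cases we have found that $\deg h\le\max_ip_i(h)$. The original coordinates have poles of order at most $d$, so they have degree at most $d$ in $(x,y)$. A plane automorphism has the same degree as its inverse, so $x,y\in\PP_d$. Since $k\le d$, we get (3).
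\end{proof}

\subsection{Passing to the limit}

Let $\VV(f)$ be the set of the spaces $V$ attached to all minimal coordinates of $f$. By Lemma~\ref{lem:V}(1), the space $V$ and the vector $\mathbf a=(a_i)$ determine each other, and we write $V=V_{\mathbf a}(f)$. Since $\sum a_i=\delta(f)$, the set $\VV(f)$ is finite.

\begin{lemma}\label{lem:limit}
For $g\in Z_b$ near $f$, the map $V_{\mathbf a}(f)\mapsto V_{\mathbf a}(g)$ is a bijection from $\VV(f)$ to $\VV(g)$ which preserves dimensions. Moreover $V_{\mathbf a}(g)\to V_{\mathbf a}(f)$ in the Grassmannian of $\PP_{d^2}$ as $g\to f$.
\end{lemma}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:coord} and Lemma~\ref{lem:V}(2). The Grassmannian is compact and the dimensions agree. So it suffices to show that if $g_\ell\to f$, $h_\ell\in V_{\mathbf a}(g_\ell)$ and $h_\ell\to h$, then $h\in V_{\mathbf a}(f)$.

We have $h\in\WW$ by (W2). Suppose that $p_i(h)>0$. Take a loop around the end $i$ of $F$, outside $B_R$ and so far out that $h$ has no zero on it or beyond it. Oriented as the boundary of the compact side, it gives $h$ the winding number $p_i(h)$. For large $\ell$, the polynomial $h_\ell$ has the same winding number along the nearby loop of $g_\ell^{-1}(t_0)$. By the proof of Lemma~\ref{lem:slope}, this loop cuts off a punctured disc, which is the end $i$. By the argument principle, the winding number is at most the order of the pole of $h_\ell$ at the puncture, hence at most $a_i$. So $p_i(h)\le a_i$ for all $i$, and Lemma~\ref{lem:V}(1) applies.
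\end{proof}

\subsection{Proof of Theorem \ref{th:deg}}

The minimal degree is constant by Corollary~\ref{cor:coord}. By Lemma~\ref{lem:limit}, the finite set $\VV(f)$ has locally constant cardinality and depends continuously on $f\in Z_b$. So the pairs $(f,V)$ with $V\in\VV(f)$ form a covering of $Z_b$. We lift the path $(f_s)$ and get a continuous family $V_s\in\VV(f_s)$, of constant dimension $k+2$.

Put $V_s'=\{h\in V_s\mid h^k\in V_s\}$. In minimal coordinates defining $V_s$, this is $\langle1,x\rangle$ if $k\ge2$, and it is $V_s$ if $k=1$. It has constant dimension and is defined by a closed condition, so it is continuous in $s$. Vector bundles on $[0,1]$ are trivial, so there are continuous choices
\[x_s\in V'_s\setminus\Cc,\qquad y_s\in V_s\setminus\langle1,x_s,\ldots,x_s^k\rangle.\]
The pair $(x_s,y_s)$ differs from minimal coordinates by an affine or triangular automorphism, so it is a system of coordinates. Its poles have order at most $a_i$. So $f_s$ has degree at most $\sum a_i=\delta(f_s)$ in these coordinates. We take $\Phi_s=(x_s,y_s)^{-1}$. Its degree is at most $d^2$, and its coefficients are continuous by inversion of power series. \qed

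\subsection{Examples}\label{ss:exdeg}

\emph{A fixed automorphism is not enough.} Let $v_s=y+sx^2$, $u_s=x+sv_s^2$ and $f_s=u_sv_s$. Each $f_s$ is equivalent to $xy$, so $b=1$. Let $\Phi=(P,Q)$ be any automorphism. For all but finitely many $s$,
\[\deg f_s\circ\Phi=3\max(2\deg P,\deg Q)>\deg P+\deg Q=\deg f_0\circ\Phi.\]

\emph{Primitivity is needed.} The generic fiber of $xy+s(xy)^2$ has Euler characteristic $0$ for all $s$. The minimal degree is $2$ for $s=0$ and $4$ otherwise.

\smallskip
\emph{The condition $b>0$ is needed.} Let $f_0=x$ and $f_s=x+sx^2+e^{-1/s}y$ for $s>0$. All the $f_s$ are coordinates. Suppose that $\Phi_s=(P_s,Q_s)$ is a family of automorphisms such that $H_s=f_s\circ\Phi_s$ has constant degree $m$ near $s=0$. We have
\[(1+2sP_s)^2=1+4sH_s-4se^{-1/s}Q_s.\]
Evaluate this at $s^{-1/m}wv$, where $w\in\Cc$ and the leading form of $H_0$ equals $1$ at $v\in\Cc^2$. As $s\to0$, the right side tends to $1+4w^m$, locally uniformly in $w$. By Hurwitz's theorem a limit of squares has no simple zero, which is a contradiction. This family is Newton non-degenerate, so families of coordinates have to be set aside in \cite[Theorem 3]{Bo2} as well.

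\smallskip
\emph{Three or more variables.} Let $q=xz+y_1^2+\cdots+y_{n-2}^2$ and
\begin{equation}\label{eq:ex}
f_s=(1-sx)^2q+sx.
\end{equation}
Each $f_s$ has a single critical point. Let $s\ne0$ and $t\ne0,1$. Translating $z$ by a function of $x$ identifies $f_s^{-1}(t)$ with the complement of $\{sx=1\}\cong\Cc^{n-2}$ in the quadric $\{q=t\}$. The removed divisor is principal, so the Gysin sequence gives $b(s)=1=b(0)$. For $s\ne0$ and any automorphism $\Phi$,
\[\deg f_s\circ\Phi=2\deg(x\circ\Phi)+\deg(q\circ\Phi).\]
So the minimal degree jumps from $2$ to $4$. As $\deg(q\circ\Phi_s)$ is lower semi-continuous in $s$, no family $(\Phi_s)$ makes the degree constant.

\section{Continuity of the critical values at infinity}

\subsection{Two variables: proof of Theorem \ref{th:cont}}

We use the notation of \S\ref{ss:sphere} and count the roots of $\Pi_f$ in a disc $D_i$.

The components of $h_j^{-1}(D_i)$ are discs. As $j$ varies, they correspond bijectively to the tori over $\Gamma_i$. The generic fiber has $\sum_j\deg h_j$ ends. By the Riemann--Hurwitz formula, the total number of critical points of the $h_j$ over $D_i$ is the number of ends minus the number of tori over $\Gamma_i$.

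Let $T\subset N_j$ be the torus above the boundary of a component $U$ of $h_j^{-1}(D_i)$. If $U$ does not contain the foot of a bamboo, then $T$ bounds a trivially fibered solid torus in $N_j$. In this case $\phi$ and the slope generate $H_1(T;\Zz)$. If $U$ contains the foot of a bamboo, then $T$ is parallel to $\partial N_j$. In this case $H_1(T;\Zz)$ maps onto $H_1(N_j;\Zz)\cong\Zz$, where the regular fiber $\phi$ is not a generator. So the number of $\beta_j$ in $D_i$ is the number of tori over $\Gamma_i$ whose homology is not generated by $\phi$ and the slope.

By Lemma~\ref{lem:slope}, both counts are the same for every $g\in Z_b$ near $f$, and $\Pi_g$ has no root outside $\bigcup_{i\ge1}D_i$. These discs are arbitrarily small. So $\deg\Pi_g=\deg\Pi_f$, and $\Pi_g\to\Pi_f$ as $g\to f$. It follows that $\Binf(s)$ is continuous and closed. The same holds for $\B(s)$ by Lemma~\ref{lem:cons} and \eqref{eq:B}. \qed

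\begin{proof}[Proof of Corollary \ref{cor:kappa}]
It suffices to show that the order of $\Pi_f$ at $c$ is at most $\lambda_c$. For $R$ large and $t$ near $c$,
\[\lambda_c=\chi(F_c)-\chi(F_t)-\mu_c=-\chi(F_t\setminus\mathring B_R).\]
Contract each bamboo to a cyclic quotient singularity. Let $p$ be a point of some $E_j$ over $c$. Let $n_p$ be the order of $h_j-c$ at $p$, let $q_p\ge1$ be the order of the local group, and let $\mu_p$ be the Milnor number of the lift of $\bar f$ to the local cover $(\Cc^2,0)$. The number $\mu_p$ is finite because $F_c$ is reduced. The surface $F_t\setminus\mathring B_R$ is, up to collars, the union of the Milnor fibers of $\bar f$ at these points, the one at $p$ being punctured $n_p$ times. The local group acts freely away from the origin, so
\[\lambda_c=\sum_p\Big(n_p-\frac{1-\mu_p}{q_p}\Big).\]
Each term is at least $n_p-1$. At the foot of a bamboo, $q_p>1$ and the lift has no linear part, so $\mu_p\ge1$ and the term is at least $n_p$. These lower bounds add up to the order of $\Pi_f$ at $c$.
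\end{proof}

\subsection{More variables: the compact part of a tube}

From now on $f$ has $n\ge2$ variables and isolated critical points. Fix $c\in\Cc$. Take $R$ so large that $F_c$ is smooth outside $\mathring B_R$ and transverse to all spheres of radius at least $R$. Then take a small disc $D$ centered at $c$. We put $X=f^{-1}(D)$, $X^R=X\cap\mathring B_R$ and $F_t^R=F_t\cap\mathring B_R$.

The tube $X^R$ has the homotopy type of the Stein space $F_c^R$, so $H_n(X^R)=0$. For $t\in D\setminus\{c\}$, the homology of $(X^R,F_t^R)$ is concentrated in degree $n$. There it is the direct sum $L$ of the spaces of vanishing cycles of the critical points on $F_c$, and $\dim L=\mu_c$. So we have an exact sequence
\begin{equation}\label{eq:L}
0\to L\to H_{n-1}(F_t^R)\to H_{n-1}(X^R)\to0 .
\end{equation}
By Lemma~\ref{lem:move} with $g=f$, the map $\iota:H_{n-1}(F_t^R)\to H_{n-1}(F_t)$ is injective.

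\begin{lemma}\label{lem:iota}
We have $\lambda_c\ge0$. If $\lambda_c=0$, then $\iota$ is bijective.
\end{lemma}

\begin{proof}
The space $L=H_n(X^R,F_t^R)$ injects into $H_{n-1}(F_t)$, hence into $H_n(X,F_t)$. So $\lambda_c\ge0$, and this last map is bijective if $\lambda_c=0$. The sequence \eqref{eq:triple} for $X^R$ maps to the sequence for $X$. The maps $H^q_{\mathrm{cpt}}(F_c^R)\to H^q_{\mathrm{cpt}}(F_c)$ are bijective by the choice of $R$. The four lemma now shows that $\iota$ is onto.
\end{proof}

\subsection{The determinant of periods}

Let $\eta=(\eta_1,\ldots,\eta_b)$ be holomorphic $(n-1)$-forms on $\Cc^n$. For $t\notin\B(f)$, let $\gamma_1(t),\ldots,\gamma_b(t)$ be a basis of the free group $H_{n-1}(F_t;\Zz)$, and set
\[\Delta_f(t;\eta)=\det\Big(\int_{\gamma_i(t)}\eta_j\Big)^2 .\]
This does not depend on the basis, and it is holomorphic on $\Cc\setminus\B(f)$.

We use Varchenko's determinant theorem \cite[Chapter 12]{AGV} in the following form (compare \cite[Corollary 0.7]{DS}). \emph{At an isolated critical point with Milnor number $\mu$ and value $c$, the squared determinant of the periods of $\mu$ germs of holomorphic $(n-1)$-forms over a basis of vanishing cycles is holomorphic at $c$, of order at least $n\mu$. The order is exactly $n\mu$ for suitable forms.} The next criterion is close to the results of \cite{DS}; we give a direct proof.

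\begin{proposition}\label{prop:det}
We have $\lambda_c=0$ if and only if $\Delta_f(t;\eta)/(t-c)^{n\nu_c}$ is holomorphic at $c$ for every $\eta$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_c=0$. By Lemma~\ref{lem:iota} we may compute in $F_t\cap B_R$. By Hardt's theorem, $D\setminus\{c\}$ is a finite union of connected semi-algebraic sets over which $f|_{B_R}$ is semi-algebraically trivial. Over each of them choose a flat rational basis of homology which contains a basis of vanishing cycles for each critical point. It is represented by a semi-algebraic family of cycles in $B_R$. Such cycles have bounded volume, by the Cauchy--Crofton formula, so all the periods are bounded. Expand the determinant along the blocks of rows given by the critical points. Varchenko's theorem yields $\Delta_f(t;\eta)=O(|t-c|^{n\mu_c})$, and $\mu_c=\nu_c$.

Conversely, suppose that the quotient is holomorphic for every $\eta$. Over a fixed small circle around $c$, bases of cycles can be chosen of bounded volume in a fixed ball $B_{R_0}$. By the maximum principle, for $t$ inside this circle and for all $\eta$,
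\begin{equation}\label{eq:max}
|\Delta_f(t;\eta)|\le C\prod_j\sup_{B_{R_0}}\|\eta_j\|^2 .
\end{equation}
We take $R>R_0$, and then $D$ small.

We first show that $\iota$ is onto for $t\in D\setminus\{c\}$. Suppose not. As $F_t$ is a closed submanifold of $\Cc^n$, we can choose $\eta$ inducing a basis of $H^{n-1}(F_t)$, with $\eta_1$ exact on $F_t^R$. By Cartan's Theorem B,
\[\eta_1=d\xi+(f-t)\alpha+df\wedge\beta\]
for some holomorphic forms $\xi,\alpha,\beta$ on $\mathring B_R$. Replace $\xi,\alpha,\beta$ by their Taylor polynomials and subtract the resulting expression from $\eta_1$. We obtain forms on $\Cc^n$ which have the same periods as $\eta_1$ on $F_t$ and tend to $0$ on $B_{R_0}$. This contradicts \eqref{eq:max}, because $\Delta_f(t;\eta)\ne0$.

So we may use \eqref{eq:L} to compute $\Delta_f$. At each critical point on $F_c$ choose germs that realize the exact order in Varchenko's theorem, and extend them by zero near the other critical points. A finite set has a basis of Runge neighborhoods, so we can approximate these germs by global forms $\eta_1,\ldots,\eta_{\mu_c}$. By Hurwitz's theorem, if the approximation is close enough, their squared determinant on $L$ has order at most $n\mu_c$.

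The domain $X^R$ is Stein. Let $\eta_{\mu_c+1},\ldots,\eta_b$ be closed holomorphic forms on $X^R$ which give a basis of $H^{n-1}(X^R)$. Their periods vanish on $L$ and are locally constant in $t$. By \eqref{eq:L} the period matrix is block triangular, and $\Delta_f(t;\eta)$ has order at most $n\mu_c$ at $c$. On the other hand $X^R$ is Runge in $\Cc^n$, so these forms are limits of global forms. On $D\setminus\{c\}$, the function $\Delta_f(t;\eta)/(t-c)^{n\nu_c}$ is then a locally uniform limit of functions holomorphic on $D$. Hence it is holomorphic at $c$. This gives $\nu_c\le\mu_c$, that is, $\lambda_c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:n}}

Let $g_\ell\to f$ be polynomials in $\PP_d$ with isolated critical points and $b(g_\ell)=b(f)$. Fix $c\in\Cc$. Let $D$ be an arbitrarily small disc centered at $c$ whose boundary avoids the countable set $\bigcup_\ell\B(g_\ell)$. By Lemma~\ref{lem:cons},
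\[P_\ell(t)=\prod_{c'\in D}(t-c')^{\nu_{c'}(g_\ell)}\longrightarrow(t-c)^{\nu_c(f)}.\]

\emph{Closedness.} Local Milnor numbers are conserved under perturbation, so $\sum_{c'\in D}\mu_{c'}(g_\ell)\ge\mu_c(f)$ for large $\ell$. Hence $\sum_{c'\in D}\lambda_{c'}(g_\ell)\le\lambda_c(f)$. If $c\notin\Lambda(f)$, then $\Lambda(g_\ell)$ does not meet $D$ for large $\ell$.

\emph{Continuity.} Suppose that, along a subsequence, $\Lambda(g_\ell)$ does not meet $D$. We have to prove that $c\notin\Lambda(f)$. Fix $\eta$. By Proposition~\ref{prop:det}, the function $\Delta_{g_\ell}(t;\eta)/P_\ell(t)^n$ is holomorphic on the closure of $D$.

Cover $\partial D$ by finitely many short closed arcs. For each arc we can choose a ball $B_R$ such that the fibers $F_t$ over the arc are transverse to $\partial B_R$ and $H_{n-1}(F_t\cap B_R)$ has dimension $b$. By Lemma~\ref{lem:move}(2), an integral basis of cycles of $F_t\cap B_R$ is an integral basis for $F_t$, and $\theta$ carries it to an integral basis for $g_\ell^{-1}(t)$. Since $\theta$ tends to the identity, $\Delta_{g_\ell}(t;\eta)\to\Delta_f(t;\eta)$ uniformly on $\partial D$.

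On $\partial D$, the function $\Delta_f(t;\eta)/(t-c)^{n\nu_c(f)}$ is therefore a uniform limit of functions holomorphic on the closure of $D$. So its Laurent series at $c$ has no negative terms. This holds for every $\eta$, and Proposition~\ref{prop:det} gives $\lambda_c(f)=0$. \qed

\begin{remark*}
In Theorem~\ref{th:n} one cannot replace $b$ by the Euler characteristic. The non-degenerate polynomials $f_s=x+sx^2yz$ have no critical points, and their generic fibers have Euler characteristic $1$. For $s\ne0$ the function $x$ is a non-constant unit on the generic fiber, so its first and second Betti numbers are equal and positive. Since $\B(f_s)=\{0\}$, we get $\Lambda(f_s)=\{0\}$, whereas $\Lambda(f_0)=\varnothing$.

Without a hypothesis at infinity, one cannot replace $\Lambda$ by the set of values where topological triviality at infinity fails either. In the family \eqref{eq:ex}, the fiber over $1$ is smooth and disconnected for $s\ne0$, while $1$ is a typical value of $f_0=q$.
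\end{remark*}

\begin{thebibliography}{AGV}

\bibitem[AM]{AM} S.~S.~Abhyankar and T.~T.~Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. 276 (1975), 148--166.

\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, \emph{Singularities of differentiable maps, II}, Birkh\"auser, 1988.

\bibitem[Bo1]{Bo1} A.~Bodin, \emph{Invariance of Milnor numbers and topology of complex polynomials}, Comment. Math. Helv. 78 (2003), 134--152.

\bibitem[Bo2]{Bo2} A.~Bodin, \emph{Newton polygons and families of polynomials}, arXiv:math/0305377.

\bibitem[BT]{BT} A.~Bodin and M.~Tib\u ar, \emph{Topological equivalence of complex polynomials}, Adv. Math. 199 (2006), 136--150.

\bibitem[Br]{Br} S.~A.~Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988), 217--241.

\bibitem[DS]{DS} A.~Dimca and M.~Saito, \emph{Algebraic Gauss-Manin systems and Brieskorn modules}, Amer. J. Math. 123 (2001), 163--184.

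\bibitem[Du1]{Du1} A.~Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983), 517--530.

\bibitem[Du2]{Du2} A.~Durfee, \emph{Five definitions of critical point at infinity}, in: Singularities, Progr. Math. 162, Birkh\"auser, 1998, 345--360.

\bibitem[Fo]{Fo} L.~Fourrier, \emph{Topologie d'un polyn\^ome de deux variables complexes au voisinage de l'infini}, Ann. Inst. Fourier 46 (1996), 645--687.

\bibitem[Fu]{Fu} J.-P.~Furter, \emph{On the length of polynomial automorphisms of the affine plane}, Math. Ann. 322 (2002), 401--411.

\bibitem[HL]{HL} H\`a H.~V. and L\^e D.~T., \emph{Sur la topologie des polyn\^omes complexes}, Acta Math. Vietnam. 9 (1984), 21--32.

\bibitem[LW]{LW} L\^e D.~T. and C.~Weber, \emph{A geometrical approach to the Jacobian conjecture for $n=2$}, Kodai Math. J. 17 (1994), 374--381.

\bibitem[Ne1]{Ne1} W.~D.~Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

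\bibitem[Ne2]{Ne2} W.~D.~Neumann, \emph{Complex algebraic plane curves via their links at infinity}, Invent. Math. 98 (1989), 445--489.

\bibitem[NN]{NN} W.~D.~Neumann and P.~Norbury, \emph{Vanishing cycles and monodromy of complex polynomials}, Duke Math. J. 101 (2000), 487--497.

\bibitem[NW]{NW} W.~D.~Neumann and P.~G.~Wightwick, \emph{Algorithms for polynomials in two variables}, arXiv:math/9911104.

\bibitem[ST1]{ST1} D.~Siersma and M.~Tib\u ar, \emph{Singularities at infinity and their vanishing cycles}, Duke Math. J. 80 (1995), 771--783.

\bibitem[ST2]{ST2} D.~Siersma and M.~Tib\u ar, \emph{Singularity exchange at the frontier of the space}, arXiv:math/0401396.

\bibitem[Su]{Su} M.~Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\Cc^2$}, J. Math. Soc. Japan 26 (1974), 241--257.

\end{thebibliography}

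\end{document}
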